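\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bH}{\overline{H}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Convergence of the motivic Adams spectral sequence]
{A short proof of convergence for the motivic Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Isaksen proved that, over an algebraically closed field of
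characteristic $0$, the cohomological motivic Adams spectral sequence
converges strongly to the homotopy groups of the nilpotent completion
of the sphere. We give a proof that uses no Steenrod operations, no
comparison of $E_2$-terms, and no vanishing line. Its main step is an
induction showing that the homology of an Adams resolution has no
$\tau$-torsion. We also identify a finiteness condition that is
implicit in the original construction, and show that it cannot be
omitted.
\end{abstract}

\maketitle

\section{Introduction}

The Adams spectral sequence begins with $\Ext$ groups, which can be
calculated by machine. To learn about homotopy groups from such a
calculation one needs a convergence theorem. In motivic homotopy
theory, over an algebraically closed field of characteristic $0$,
Dugger and Isaksen \cite{DI} supplied both the calculation, through
the $34$-stem, and the theorem. The latter \cite[Cor.~7.15]{DI} says
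that the spectral sequence
\[
E_2^{s,t,u}=\Ext_A^{s,(t+s,u)}(\M_2,\M_2)
\Longrightarrow \pi_{t,u}(S^{\wedge}_H)
\]
converges strongly. Here $A$ is the mod $2$ motivic Steenrod algebra,
$\M_2$ is the cohomology of a point, and $S^\wedge_H$ is the nilpotent
completion of the sphere with respect to the mod $2$
Eilenberg--Mac\,Lane spectrum $H$. This note gives a simpler proof of
that theorem; the exact statements are Theorem~\ref{th:conv} and
Corollary~\ref{co:any}. We do not revisit the charts of \cite{DI} or
their applications.

\medskip

The difficulty is that two different towers are involved. The spectral
sequence comes from a tower $\{X_s\}$ built by killing cohomology
classes. The completion is defined by the canonical tower of smash
powers of the fiber of $S\to H$.

In \cite[Section~7]{DI} the towers are compared through their
$E_2$-terms. One splits $H\wedge H$, identifies $H_{**}H$ with the
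dual of $A$, proves K\"unneth theorems, and recognizes the homology of
each tower as a resolution by relatively injective comodules. Strong
convergence is then obtained from a criterion of Bousfield and a
motivic version of Adams's vanishing line.

The shortest route that we know in the later literature goes through
Gregersen and Rognes \cite[Sections~8--9]{GR}, who work over much more
general bases. Starting from the structure of $H\wedge H$, they show
that the layers of the canonical tower are Eilenberg--Mac\,Lane
spectra of ``bifinite type'', whose cohomology forms a free resolution
over $A$. One can then compare $E_2$-terms and apply Boardman's
criterion \cite{Bd}, with finiteness in place of the vanishing line
(compare the introduction of \cite{KW}). This route still rests on the
calculation of the Steenrod algebra and on homological algebra over
it. The papers \cite{HKO} and \cite{Ma} address a further question,
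the identification of $S^\wedge_H$ with a completion at $2$ and
$\eta$.

\medskip

Our proof calculates nothing about the canonical tower, and its only
algebra is over the ring $\M_2=\F_2[\tau]$. Suppose that $H\wedge X_s$
is a free $H$-module. Its coordinate functions are cohomology classes,
so they extend over the layer $K_s$ of the tower. This forces
$H_{**}X_s\to H_{**}K_s$ to be injective with torsion-free cokernel,
and Nakayama's lemma then shows that $H\wedge X_{s+1}$ is free as
well. It follows that every map in the tower becomes null after
smashing with $H$, and the rest is formal.

Two theorems of Voevodsky are used: the value of $\M_2$, and the
description of the motives of the Eilenberg--Mac\,Lane \emph{spaces}.
The earlier proofs depend on both of them. We use no result of
\cite{DI}, and we do not assume the splitting of $H\wedge H$. The
Steenrod algebra appears only after convergence has been proved, when
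we construct resolutions and name their $E_2$-term.

\begin{remark}
Several of the tools are borrowed. The telescope in
Lemma~\ref{le:layers} is also the starting point of
\cite[Lemma~7.3]{DI} and \cite[Section~3.2]{HKOst}. Arguments like
that of Lemma~\ref{le:free}, for $\tau$-free cellular modules, occur
in \cite[Section~3]{BOQ}. Proposition~\ref{pr:null} says that
$\{X_s\}$ is an Adams resolution in the sense of Miller \cite{Mi}, and
the comparison of towers that follows it is Bousfield's method
\cite[Section~5]{Bo}. The compactness argument for towers of finite
groups is classical. What we believe to be new is the induction in
Proposition~\ref{pr:null}, and with it the removal of the Steenrod
algebra from the convergence proof.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{se:back} contains the definitions and the two quoted
theorems. The proof occupies Sections~\ref{se:hom} and~\ref{se:conv}.
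Section~\ref{se:finite} supplies the construction and the $E_2$-term,
which are asserted in \cite[Section~3]{DI}, and relates our finiteness
hypothesis to the one used there.

\subsection{Notation and terminology}
The ground field is always algebraically closed of characteristic $0$.
\begin{enumerate}
\item $S$ is the motivic sphere spectrum, and $\Sigma$ means
$\Sigma^{1,0}$.
\item $H$ is the ring spectrum representing mod $2$ motivic
cohomology, and $\bH$ is the homotopy fiber of $S\to H$.
\item $\M_2=H^{**}S$ and $A=H^{**}H$.
\item $H\wedge X$ is an $H$-module through its left factor, and
$H_{**}X=\pi_{**}(H\wedge X)$.
\item $X/Y$ is the homotopy cofiber of a given map $Y\to X$.
\end{enumerate}
Since spheres are compact, $\pi_{**}$ commutes with wedges and with
sequential homotopy colimits.

\section{Background}
\label{se:back}

\subsection{Two theorems of Voevodsky}
The first is a special case of the results of \cite[Section~6]{V1}.

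\begin{thm}[Voevodsky]
\label{th:point}
$\pi_{**}H=\F_2[\tau]$, with $\tau\in\pi_{0,-1}H$.
\end{thm}

The second is \cite[Cor.~3.28]{V2}; see also \cite[Thm.~3.2]{HKOst}.
We translate it from motives to modules by \cite[Thm.~1]{RO}.

\begin{thm}[Voevodsky]
\label{th:spaces}
For $n\geq 1$, the $H$-module $H\wedge\Sigma^\infty K(\Z/2(n),2n)$ is
a wedge of modules $\Sigma^{p,q}H$ with $q\geq n$ and $p\geq 2q$.
\end{thm}

\subsection{Modules over $H$}
An $H$-module is \textbf{free} if it is equivalent to a wedge of
modules $\Sigma^{p,q}H$. The \textbf{cellular} modules form the
smallest class that contains the free modules and is closed under
wedges and under two-out-of-three in cofiber sequences. By the five
lemma, a $\pi_{**}$-isomorphism of $H$-modules induces a bijection on
homotopy classes of module maps out of any cellular module. In
particular, a $\pi_{**}$-isomorphism between cellular modules is an
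equivalence.

We call a module $M$ \textbf{bounded} if, for each $p$, the group
$\pi_{p,q}M$ vanishes for all large $q$. We call it
\textbf{torsion-free} if $\tau$ acts injectively on $\pi_{**}M$.

\subsection{The two towers}
A wedge $\bigvee_\alpha\Sigma^{p_\alpha,q_\alpha}H$ has
\textbf{finite type} if, for every integer $p$, only finitely many
$\alpha$ satisfy $p_\alpha\leq p$.

\begin{defn}
An \textbf{Adams resolution} consists of homotopy fiber sequences
\[ X_{s+1}\to X_s\to K_s \qquad (s\geq 0) \]
in which $X_0=S$, each $K_s$ is a wedge of spectra $\Sigma^{p,q}H$,
and each map $H^{**}K_s\to H^{**}X_s$ is surjective. It has
\textbf{finite type} if every $K_s$ does.
\end{defn}

The homotopy exact couple of an Adams resolution gives a spectral
sequence with $E_1^{s,t,u}=\pi_{t,u}K_s$ and
$d_r\colon E_r^{s,t,u}\to E_r^{s+r,t-1,u}$.

The canonical tower is $T_s=\bH^{\wedge s}$, with the fiber sequences
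$T_{s+1}\to T_s\to H\wedge T_s$. Put
\[ C_s=S/T_s \qquad\text{and}\qquad D_s=S/X_s. \]
Then $C_0$ and $D_0$ are contractible, and there are fiber sequences
\[
H\wedge T_s\to C_{s+1}\to C_s
\qquad\text{and}\qquad
K_s\to D_{s+1}\to D_s.
\]
By definition, $S^\wedge_H=\holim_s C_s$.

\section{The homology of an Adams resolution}
\label{se:hom}

In this section and the next, $\{X_s,K_s\}$ is a fixed Adams
resolution of finite type. We first record the little that we need to
know about its layers.

\begin{lemma}
\label{le:layers}
If $K=\bigvee_\alpha\Sigma^{p_\alpha,q_\alpha}H$ has finite type, then
$H\wedge K$ is cellular, bounded, and torsion-free.
\end{lemma}

\begin{proof}
Like any spectrum, $H$ is the telescope of its spaces:
\[
H\simeq\hocolim_n\Sigma^{-2n,-n}\Sigma^\infty K(\Z/2(n),2n).
\]
By Theorem~\ref{th:spaces}, $H\wedge H$ is therefore a sequential
homotopy colimit of free modules whose generators have
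$0\leq 2q\leq p$. So it is cellular. By Theorem~\ref{th:point} it is
torsion-free, and $H_{p,q}H$ vanishes unless $p\geq 0$ and $2q\leq p$.
The first two properties pass to wedges of suspensions. Only the
finitely many summands with $p_\alpha\leq p$ contribute to
$H_{p,*}K$, so $H\wedge K$ is also bounded.
\end{proof}

The next statement is a form of Nakayama's lemma.

\begin{lemma}
\label{le:free}
A cellular, bounded, torsion-free $H$-module $M$ is free.
\end{lemma}

\begin{proof}
Choose homogeneous elements $x_\alpha\in\pi_{**}M$ that reduce to an
$\F_2$-basis modulo $\tau$. Since $M$ is bounded, descending induction
on $q$ shows that every element of $\pi_{p,q}M$ is an
$\F_2[\tau]$-linear combination of them. They are also independent.
Indeed, since $M$ is torsion-free, a nontrivial homogeneous relation
could be divided by the least power of $\tau$ occurring in it, and it
would then give a nontrivial relation modulo $\tau$. Thus the
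$x_\alpha$ define a $\pi_{**}$-isomorphism from a free module to $M$.
This is an equivalence because $M$ is cellular.
\end{proof}

We come to the main step.

\begin{prop}
\label{pr:null}
For every $s$ the module $H\wedge X_s$ is free, and the map
$H\wedge X_{s+1}\to H\wedge X_s$ is null.
\end{prop}

\begin{proof}
Cellularity and boundedness pass to homotopy fibers, so by
Lemma~\ref{le:layers} every $H\wedge X_s$ has these two properties.
The module $H\wedge X_0=H$ is free. Assume that $H\wedge X_s$ is free,
and consider
\[ j\colon H_{**}X_s\to H_{**}K_s. \]

The projection of $H\wedge X_s$ onto one of its summands
$\Sigma^{p,q}H$ is an $H$-module map, so it is adjoint to a class in
$H^{p,q}X_s$. This class comes from $K_s$, and hence the projection
factors through an $H$-module map out of $H\wedge K_s$. In other
words, every coordinate of an element $x$ of the free
$\F_2[\tau]$-module $H_{**}X_s$ is an $\F_2[\tau]$-linear function of
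$j(x)$. Therefore:
\begin{enumerate}[(i)]
\item if $j(x)=0$, then $x=0$;
\item if $j(x)$ is divisible by $\tau$, then so is $x$.
\end{enumerate}

By (i) there is a short exact sequence
\[
0\to H_{**}X_s\xrightarrow{\ j\ }H_{**}K_s
\to H_{**}(\Sigma X_{s+1})\to 0.
\]
If $\tau y=j(x)$, then $x=\tau x'$ by (ii), and $y=j(x')$ because
$H\wedge K_s$ is torsion-free. So $H\wedge X_{s+1}$ is torsion-free,
and it is free by Lemma~\ref{le:free}. Finally, by (i) the module map
$H\wedge X_{s+1}\to H\wedge X_s$ is zero on homotopy groups. Its
source is free, so it is null.
\end{proof}

\section{Convergence}
\label{se:conv}

\subsection{Comparison of towers}
Proposition~\ref{pr:null} makes the situation symmetric: the maps in
either tower become null after smashing with the layers of the other.
So we smash the two towers together.

\begin{lemma}
\label{le:nil}
For all $n,s\geq 0$, the maps $C_s\wedge X_{n+s}\to C_s\wedge X_n$ and
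$T_{n+s}\wedge D_s\to T_n\wedge D_s$ are null.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $s$, the case $s=0$ being
trivial. If it holds for $s$, then
\[ C_{s+1}\wedge X_{n+s+1}\to C_{s+1}\wedge X_{n+1} \]
becomes null in $C_s\wedge X_{n+1}$, so it lifts to
$H\wedge T_s\wedge X_{n+1}$. Its composite with the map to
$C_{s+1}\wedge X_n$ then factors through
$H\wedge T_s\wedge X_{n+1}\to H\wedge T_s\wedge X_n$, which is null by
Proposition~\ref{pr:null}.

Since $K_s$ is an $H$-module, $K_s\to H\wedge K_s$ has a retraction.
Hence $\bH\wedge K_s\to K_s$ is null, and so is
$T_{n+1}\wedge K_s\to T_n\wedge K_s$. The same induction, with the
towers interchanged, now proves the second claim.
\end{proof}

\begin{prop}
\label{pr:compare}
There is an equivalence $S^\wedge_H\simeq\holim_s D_s$. Under it, the
maps from $\pi_{**}(S^\wedge_H)$ to $\pi_{**}C_s$ and to $\pi_{**}D_s$
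have the same kernel.
\end{prop}

\begin{proof}
The maps $S\to D_b$ and $S\to C_a$ induce
\[
\holim_a C_a\longrightarrow\holim_{a,b}\,(C_a\wedge D_b)
\longleftarrow\holim_b D_b.
\]
The fiber of $C_a\to C_a\wedge D_b$ is $C_a\wedge X_b$. For fixed $a$,
Lemma~\ref{le:nil} shows that these fibers have a cofinal subtower
whose maps are null, so their homotopy limit is contractible. Thus
$C_a\simeq\holim_b(C_a\wedge D_b)$, and the left-hand map is an
equivalence. By symmetry, so is the right-hand map.

By the case $n=0$ of Lemma~\ref{le:nil}, both $C_s\to C_s\wedge D_s$
and $D_s\to C_s\wedge D_s$ are injective on homotopy groups. So each
of the two kernels equals the kernel of the map to
$\pi_{**}(C_s\wedge D_s)$.
\end{proof}

\subsection{Strong convergence}
Let $F^s\subseteq\pi_{t,u}(S^\wedge_H)$ be the kernel of the map to
$\pi_{t,u}C_s$. This is the Adams filtration, and $F^0$ is the whole
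group. \textbf{Strong convergence} means that
\[
\pi_{t,u}(S^\wedge_H)\xrightarrow{\ \cong\ }
\lim_s\,\pi_{t,u}(S^\wedge_H)/F^s
\qquad\text{and}\qquad
F^s/F^{s+1}\cong E_\infty^{s,t,u}.
\]

\begin{thm}
\label{th:conv}
The spectral sequence of an Adams resolution of finite type converges
strongly to $\pi_{**}(S^\wedge_H)$.
\end{thm}

\begin{proof}
Fix $(t,u)$, and put $G=\pi_{t,u}(S^\wedge_H)$ and $G_s=\pi_{t,u}D_s$.
By Theorem~\ref{th:point} and the finite type hypothesis, each
homotopy group of $K_s$ is finite. By induction the same holds for
$D_s$. So the $\lim^1$ term in the Milnor sequence vanishes, and
Proposition~\ref{pr:compare} gives
\[ G=\lim_s G_s, \qquad F^s=\ker(G\to G_s). \]
The identity of $G$ factors as $G\to\lim G/F^s\to\lim G_s$, and the
second map is injective. Hence the first is an isomorphism.

Now let $r>s$. The $E_r$-boundaries in $\pi_{t,u}K_s$ are the images
of the elements of $\pi_{t,u}X_s$ that die in $\pi_{t,u}S$. These are
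the classes coming from $\pi_{t+1,u}D_s$, so the quotient of
$\pi_{t,u}K_s$ by the boundaries is $\ker(G_{s+1}\to G_s)$. A class in
$\pi_{t,u}K_s$ is an $E_r$-cycle exactly when the connecting map sends
it to zero in $\pi_{t-1,u}(X_{s+1}/X_{s+r})$. By the fiber sequence
$X_{s+1}/X_{s+r}\to D_{s+r}\to D_{s+1}$, this says that its image in
$G_{s+1}$ lifts to $G_{s+r}$. Thus
\[
E_r^{s,t,u}\cong\ker(G_{s+1}\to G_s)\cap\im(G_{s+r}\to G_{s+1}).
\]
An element of $G_{s+1}$ that lifts to every $G_{s+r}$ lifts to $G$,
because an inverse limit of nonempty finite sets is nonempty.
Intersecting over $r$, we find
\[
E_\infty^{s,t,u}\cong\ker(G_{s+1}\to G_s)\cap\im(G\to G_{s+1})
\cong F^s/F^{s+1}. \qedhere
\]
\end{proof}

\section{Finite type issues}
\label{se:finite}

We now check that Theorem~\ref{th:conv} covers the spectral sequence
of \cite[Section~3]{DI}. Here we use for the first time that $A$ is
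free over $\M_2$ on the admissible monomials \cite[Thm.~3.49]{V2},
\cite[Thm.~1.1]{HKOst}. In particular, $A^{p,q}$ vanishes if $p<0$ or
$q<0$, each $A^{p,*}$ is finitely generated over $\M_2$, and
$A^{0,*}=\M_2$.

\subsection{The $E_2$-term}
Every Adams resolution yields an exact sequence
\[
0\leftarrow\M_2\leftarrow H^{**}K_0\leftarrow H^{**}(\Sigma K_1)
\leftarrow H^{**}(\Sigma^2K_2)\leftarrow\cdots.
\]
We say that the resolution \textbf{computes $\Ext$} if every
$H^{**}K_s$ is free over $A$ and every map
\[ \pi_{**}K_s\to\Hom_A(H^{**}K_s,\M_2) \]
is bijective. These are the two properties by which one identifies
$E_2$ with $\Ext_A(\M_2,\M_2)$. They are therefore implicit in
\cite[Section~3]{DI}.

\begin{prop}
\label{pr:exist}
Adams resolutions of finite type exist, and they compute $\Ext$.
\end{prop}

\begin{proof}
Let $K=\bigvee_\alpha\Sigma^{p_\alpha,q_\alpha}H$ have finite type. In
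each topological degree, only finitely many summands contribute to its
cohomology or to its homotopy. So $H^{**}K$ is free over $A$, we have
$\pi_{**}K\cong\Hom_A(H^{**}K,\M_2)$, and
$K\to\prod_\alpha\Sigma^{p_\alpha,q_\alpha}H$ is a
$\pi_{**}$-isomorphism.

For existence, suppose that $X_s$ has been built from finite type
wedges, and that $\bigoplus_{i\leq p}H^{i,*}X_s$ is finitely generated
over $\M_2$ for every $p$. Choose homogeneous generators of
$H^{**}X_s$, finitely many in each such range. They define a module
map $H\wedge X_s\to\prod_\alpha\Sigma^{p_\alpha,q_\alpha}H$. The
source is cellular by Lemma~\ref{le:layers}, so this map lifts to the
corresponding wedge $K_s$. The adjoint $X_s\to K_s$ is surjective on
cohomology. Its fiber $X_{s+1}$ again satisfies the inductive
hypothesis, because $H^{**}(\Sigma X_{s+1})$ embeds in $H^{**}K_s$ and
$\M_2$ is Noetherian.
\end{proof}

\begin{cor}
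\label{co:any}
The spectral sequence of any Adams resolution $\{X_s',K_s'\}$ that
computes $\Ext$ converges strongly to $\pi_{**}(S^\wedge_H)$.
\end{cor}

\begin{proof}
Let $\{X_s,K_s\}$ have finite type. Any map from $X_s$ to the
$H$-module $K_s'$ factors through $H\wedge X_s$, so it is null on
$X_{s+1}$ by Proposition~\ref{pr:null}. Hence the identity of $S$
lifts inductively to a map of towers $X_s\to X_s'$. On cohomology this
gives a map of free resolutions covering the identity of $\M_2$. The
two spectral sequences are therefore isomorphic from $E_2$ on, and
Theorem~\ref{th:conv} applies.
\end{proof}

\subsection{An example}
In \cite[Def.~2.11]{DI} a set of bidegrees is called \emph{motivically
finite type} if, for each $\alpha$, only finitely many $\beta$ have
both $p_\beta\leq p_\alpha$ and
$2q_\beta-p_\beta\leq 2q_\alpha-p_\alpha$. Finite type implies this
condition. The condition alone, however, guarantees neither the stated
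$E_2$-term nor the stated abutment, so it cannot replace the
hypothesis of Corollary~\ref{co:any}.

To see this, let $V=\bigvee_{n\geq 0}\Sigma^{0,n}H$, with generators
$x_n\in\pi_{0,n}V$. Define an $H$-module map $f\colon V\to V$ by
\[ f(x_n)=x_n+\tau x_{n+1}. \]
The product $H^{p,q}V=\prod_n A^{p,q-n}$ has finitely many nonzero
factors, and $f^*$ acts on it by a unitriangular matrix. So $f^*$ is
bijective, and the fiber of $f$ has no cohomology. On the other hand,
$\pi_{0,0}V$ has the basis $\{\tau^nx_n\}$, and $f_*$ sends each basis
element to a sum of two. So $x_0$ is not in the image of $f_*$.

Form a tower $\{Z_s\}$ with $Z_0=*$ and with layers
$V,\Sigma^{-1}V,*,*,\ldots$, taking $\Sigma^{-1}f$ as the map from
$Z_1=\Sigma^{-1}V$ to its layer. Each map to a layer is surjective on
cohomology. The wedge of this tower with a finite type Adams
resolution is thus an Adams resolution whose layers are motivically
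finite type. In its spectral sequence, $x_0$ gives a nonzero element
of $E_2^{1,-1,0}$ and of $E_\infty^{1,-1,0}$. But
$\Ext_A(\M_2,\M_2)$ vanishes in negative stems, as one sees from the
bar resolution, since the augmentation ideal of $A$ lies in positive
topological degrees. By Theorem~\ref{th:conv} and
Proposition~\ref{pr:exist}, the group $\pi_{-1,0}(S^\wedge_H)$
vanishes too.

\end{document}
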